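# The Eells–Sampson theorem for the total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of the total variation in a homotopy class of maps from a closed Riemannian manifold into a closed manifold of nonpositive curvature. Minimizing sequences may develop jumps, and existence was known when the domain has nonnegative Ricci curvature. We replace this curvature assumption by a topological one. If the covering of the domain determined by the homotopy class has trivial first cohomology with compact supports, then, for every metric on the domain, the infimum is attained by a continuous map of class $W^{1,1}$. This map is a uniform limit of $p$-harmonic maps as $p\to1^+$. The result covers all $\pi_1$-injective maps from aspherical manifolds of dimension at least two, and the topological assumption cannot be dropped. The proof combines a Bochner inequality with averaged inner variations and a blow-up argument.

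## 1 Introduction and Main Results

The total variation of a map with values in a manifold is a standard regularizing term for directional data, such as the chromaticity of a color image [15]. It is the case $p=1$ of the energy
$$E_p(u):=\int_M|du|^p,\qquad u:M\to N,$$
where $|du|$ is the Hilbert–Schmidt norm. Throughout, $M$ and $N$ are smooth, closed, connected Riemannian manifolds, $n:=\dim M\ge2$, and $N$ has nonpositive sectional curvature.

The *homotopy problem* asks whether a given continuous map $u_0:M\to N$ can be deformed into a minimizer of $E_p$. Eells and Sampson [9] proved that this is always possible for $p=2$. The same holds for every $1<p<\infty$ (see Wei [18] and Fardoun and Regbaoui [10]). For $p=1$, the question is whether
$$\mathbf m:=\inf\big\{E_1(v):\ v\in C^0\cap W^{1,1}(M;N),\ v\text{ homotopic to }u_0\big\}\tag{1.1}$$
is attained. By mollification, the infimum over smooth maps is the same.

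The answer can be negative. Let $M=S^1\times S^{n-1}$ carry the metric $dt^2+f(t)^2g_{S^{n-1}}$, where $f$ has a single minimum point, and let $u_0$ be the projection onto $S^1$. Minimizing sequences move all of their variation to the thinnest cross-section, and (1.1) is not attained. Relaxation in $BV$ (see [4, 12]) describes such limits, but they are discontinuous and do not represent the homotopy class.

For circle-valued maps, the coarea formula reduces the problem to the study of area-minimizing hypersurfaces (see [5, 7]). No such reduction is available for targets of higher dimension. To our knowledge, the only general existence result is due to Giacomelli, Łasica, and Moll [11]. They used the gradient flow of $E_1$ to obtain Lipschitz 1-harmonic representatives when $M$ has nonnegative Ricci curvature. This assumption forces $\pi_1(M)$ to be virtually abelian. It excludes all surfaces of higher genus and all tori that are not flat.

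We show that a topological condition suffices. Let $\widehat M$ be the covering of $M$ associated with the kernel of $(u_0)_*:\pi_1(M)\to\pi_1(N)$. We assume that
$$H^1_c(\widehat M;\mathbb R)=0;\tag{H}$$
that is, every closed, compactly supported 1-form on $\widehat M$ has a compactly supported primitive.

**Theorem 1.1.** *Assume (H). Then the infimum (1.1) is attained. More precisely, let $p_j\to1^+$, and let $u_j$ be $p_j$-harmonic maps homotopic to $u_0$. Then a subsequence converges uniformly, and weakly in $W^{1,1}$, to a map $u\in C^0\cap W^{1,1}(M;N)$ that is homotopic to $u_0$ and satisfies $E_1(u)=\mathbf m$.*

Condition (H) does not involve the metrics. It holds whenever the image of $(u_0)_*$ has one end and the kernel is finitely generated (see Remark 2.1). In particular, it holds when $M$ is aspherical and $(u_0)_*$ is injective. This includes all homotopy equivalences and all $\pi_1$-injective maps of orientable surfaces of positive genus.

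The example above is an instance of a general obstruction.

**Proposition 1.2.** *Suppose that $M$ contains a closed, connected, two-sided hypersurface $\Sigma$ and an embedded loop $\Gamma$ that meets $\Sigma$ transversally at exactly one point. If $u_0$ is null-homotopic on $\Sigma$ but not on $\Gamma$, then there is a smooth metric on $M$ for which (1.1) is not attained.*

For instance, if $\dim N=n\ge3$, this applies to the collapsing map $N\#(S^1\times S^{n-1})\to N$. Thus no condition on the image of $(u_0)_*$ alone, such as having one end, can replace (H). We do not prove that (H) is necessary in every case, and we make no claim of Lipschitz regularity in Theorem 1.1.

The main step toward Theorem 1.1 is to rule out concentration of the gradients.

**Theorem 1.3.** *Under the assumptions of Theorem 1.1, the sequence $\{|du_j|\}$ is equi-integrable on $M$.*

The proof runs as follows. A Bochner inequality shows that the concentrating part of $du_j$ has rank one and defines closed 1-forms in the limit. By averaging inner variations, we show that these forms remain closed after multiplication by functions of the limit map. They can therefore be localized in the target, which makes them compactly supported on $\widehat M$. By (H), they have compactly supported primitives, and this contradicts the convexity of the target.

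Several ingredients come from earlier work. The Bochner computation is that of [9, 16]. Convex combinations of inner variations were used by Valkonen [17] and by Chambolle and Łasica [6] to study jumps in denoising problems. Lemma 4.4 is a renormalization result in the spirit of [2, 8]. The test function in Section 3 is the one behind the monotonicity and mean value inequalities of [1, 13].

Section 2 fixes the notation and collects estimates for $p$-harmonic maps that are uniform as $p\to1^+$. In Section 3, we deduce Theorem 1.1 from Theorem 1.3, which is proved in Section 4. Section 5 contains the proof of Proposition 1.2.

## 2 Notation and Preliminaries

### 2.1 Notation

The universal covering $\widetilde N$ of $N$ is diffeomorphic to $\mathbb R^m$. Every map homotopic to $u_0$ lifts to an equivariant map $\widehat M\to\widetilde N$, which we denote by the same letter. Functions and measures on $M$ are also regarded as periodic objects on $\widehat M$. Integrals are taken with respect to the Riemannian volume unless stated otherwise. We fix $K\ge0$ with $\mathrm{Ric}_M\ge-K$. The letter $C$ denotes constants that do not depend on $j$, on $p\in(1,2]$, or on the parameter $\sigma$ below.

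For a $C^1$ map $u$, we set $e:=|du|$ and, where $e>0$,
$$z:=\frac{du}{e},\qquad P:=I-z^*z .$$
The eigenvalues of $z^*z$ are nonnegative and have sum one. Hence $0\le P\le I$ and $\operatorname{tr}P=n-1$.

**Remark 2.1.** Suppose that the image of $(u_0)_*$ has one end and that its kernel is finitely generated. Then $\widehat M$ has one end, and $\pi_1(\widehat M)$ is generated by finitely many loops. Given a closed, compactly supported 1-form, a distant translate of it vanishes near these loops. So the translate is exact, and hence so is the form. Its primitive is locally constant outside a compact set, and therefore constant near infinity. This proves (H).

### 2.2 Functions of Bounded Variation

We use the following facts from [3, Chap. 3]. If $f\in BV_{\rm loc}$, then $\mathcal H^{n-1}$-a.e. point is either a point where $f$ has an approximate limit $\tilde f$ or a point of the jump set $J_f$, with traces $f^\pm$. We set $f^*:=\tilde f$ in the first case and $f^*:=(f^++f^-)/2$ in the second. In a chart, convolutions of $f$ with an even mollifier converge to $f^*$ at all these points. For scalar $f$, the coarea formula holds for both $Df$ and $|Df|$.

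Let $\rho_\sigma$ be a standard even mollifier supported in the ball of radius $\sigma$. On a manifold, the *regularization* of $f$ is $f_\sigma:=\sum_i\zeta_i\,(f*\rho_\sigma)$, where $\{\zeta_i\}$ is a partition of unity and the $i$-th convolution is taken in the $i$-th chart. Since $\sum_i d\zeta_i=0$, we have
$$df_\sigma-\sum_i\zeta_i\,(Df*\rho_\sigma)\to0\quad\text{in }L^1_{\rm loc}.\tag{2.1}$$

Cohomology with compact supports can be computed with currents. Thus, under (H), every closed, compactly supported 1-form on $\widehat M$ with measure coefficients equals $D\phi$ for some compactly supported $\phi\in BV(\widehat M)$.

### 2.3 Estimates for $p$-Harmonic Maps

By a *$p$-harmonic map* we mean a weak solution of $\operatorname{div}(|du|^{p-2}du)=0$ that is of class $C^{1,\alpha}$ for some $\alpha>0$. We use the following existence theorem [10]: *for $1<p<\infty$, every homotopy class of maps $M\to N$ contains a $p$-harmonic map.*

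Such a map is smooth on $\{e>0\}$, by elliptic regularity. It minimizes $E_p$ among Lipschitz maps in its homotopy class, because $E_p$ is convex along geodesic homotopies. In this subsection, $u$ is $p$-harmonic and $1<p\le2$.

**Lemma 2.2.** *Let $\eta\ge0$ be Lipschitz with compact support in $\widehat M$, let $q\in\widetilde N$, and set $\ell:=\operatorname{dist}(u,q)$.*

*(a) If $b\in C^2(\widetilde N)$ is convex and $X^b:=e^{p-2}\nabla(b\circ u)$, then $\int d\eta(X^b)\le0$.*

*(b) Let $\gamma(t)=t^s$ with $s\ge0$, or let $\gamma$ be smooth, nondecreasing, and zero near the origin. Then*
$$\int\eta\,\gamma(\ell)\,e^p\le\int\ell\,\gamma(\ell)\,e^{p-1}|\nabla\eta|.\tag{2.2}$$

*(c) For all balls of radius $r\le r_0(M)$,*
$$\sup_{B_r}\ell\le\frac C{r^n}\int_{B_{2r}}\ell,\qquad\operatorname{diam}u(B_r)\le\frac C{r^{n-1}}\int_{B_{2r}}e,\qquad\int_{B_r}e^p\le Cr^{n-p}\sup_{B_{2r}}\ell^p.\tag{2.3}$$

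*Proof.* Testing the equation with $\eta\,\nabla b(u)$ gives
$$\int\eta\,e^{p-2}\,\nabla^2b(du,du)=-\int d\eta(X^b),$$
which proves (a). For (b), take $b(y):=\int_0^{\operatorname{dist}(y,q)}t\gamma(t)\,dt$. By the Hessian comparison theorem, $\nabla^2b\ge\gamma(\operatorname{dist}(\cdot,q))\,I$.

Replacing $\eta$ by $\eta^p$ in (2.2) and using Hölder's inequality, we obtain
$$\int\eta^p\ell^se^p\le p^p\int\ell^{s+p}|\nabla\eta|^p\qquad\text{for all }s\ge0 .$$
The case $s=0$ gives the last estimate in (2.3). Since $|\nabla\ell|\le e$, Moser's iteration gives the first. Its constants are uniform in $p$ if one uses the embedding of $W^{1,p}$ into $L^{pn/(n-1)}$. Finally, integration along geodesic segments shows that $\int_{B_{2r}}\operatorname{dist}(u,q)\le Cr\int_{B_{2r}}e$ for some $q\in u(B_{2r})$. This yields the second estimate. ∎

**Lemma 2.3.** *On $\{e>0\}$, set $V:=e^{p-1}\big(I-(2-p)z^*z\big)\nabla e$. Then $\langle V,\nabla e\rangle\ge0$, and*
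$$|de\wedge z|^2=\langle P\nabla e,\nabla e\rangle\le2e^2|\nabla z|^2,\tag{2.4}$$
$$\operatorname{div}V\ge\frac1{2e}\langle V,\nabla e\rangle-Ke^p,\tag{2.5}$$
$$\int_{M\cap\{e>1\}}e^p|\nabla z|^2\le K\int_Me^p.\tag{2.6}$$

*Proof.* The symmetry of $\nabla du$ gives $de\wedge z=-e\,d^\nabla z$, and
$$|d^\nabla z|^2=\sum_{i<k}|\nabla_iz_k-\nabla_kz_i|^2\le2|\nabla z|^2 .$$
This proves (2.4).

In an orthonormal frame, $V_i=\sum_k\langle\nabla_k(e^{p-2}u_i),u_k\rangle$. We take the divergence, commute the derivatives, and use the equation. Because $\mathrm{Ric}_M\ge-K$ and $N$ has nonpositive curvature, we get
$$\operatorname{div}V\ge e^{p-2}\big(|\nabla du|^2+(p-2)|\nabla e|^2\big)-Ke^p .$$
Since $|\nabla du|^2=|\nabla e|^2+e^2|\nabla z|^2$, this reads
$$\operatorname{div}V\ge e^p|\nabla z|^2+(p-1)e^{p-2}|\nabla e|^2-Ke^p.\tag{2.7}$$
By (2.4),
$$0\le e^{1-p}\langle V,\nabla e\rangle\le2e^2|\nabla z|^2+(p-1)|\nabla e|^2,$$
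and (2.5) follows. To obtain (2.6), multiply (2.7) by a nondecreasing function of $e$ that equals $0$ for $e\le1/2$ and $1$ for $e\ge1$, and integrate by parts. ∎

### 2.4 The Limit as $p\to1^+$

Let $u_j$ be as in Theorem 1.1, with associated quantities $e_j$, $z_j$, and $P_j$. We pass to subsequences without relabeling.

By minimality, $\limsup_j\int_Me_j^{p_j}\le\mathbf m$, while $\int_Me_j\ge\mathbf m$. The function $e^p/p+(p-1)/p-e$ is nonnegative by Young's inequality, so its integral tends to zero along the sequence. Consequently,
$$\int_Me_j\to\mathbf m,\qquad\int_M|e_j^{p_j}-e_j|\to0.\tag{2.8}$$
Moreover, if $f_j\to f$ in $L^s(\widehat M)$ for some $s>1$, with supports in a fixed compact set, then Hölder's inequality gives
$$\limsup_j\int e_j^{p_j-1}|f_j|\le\int|f|.\tag{2.9}$$

We choose the lifts so that a fixed point of $\widehat M$ is mapped into a fixed compact set. By (2.3), they are locally uniformly bounded. Each lift is equivariant with respect to a conjugate of $(u_0)_*$. The local bound leaves only finitely many possibilities for this conjugate, so we may assume that it is the same for all $j$. The deck group of $\widehat M$ injects into $\pi_1(N)$, which acts properly on $\widetilde N$. Therefore,
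$$\bigcup_ju_j^{-1}(D)\text{ is relatively compact in }\widehat M\text{ for every compact }D\subset\widetilde N.\tag{2.10}$$

We may further assume that $u_j\to u$ in $L^1_{\rm loc}$, where $u\in BV_{\rm loc}\cap L^\infty_{\rm loc}(\widehat M;\widetilde N)$, and that $e_j\,d\mathrm{vol}\overset{*}{\rightharpoonup}\mu$. By (2.3) and (2.8),
$$\mu(B_r)\le Cr^{n-1}\qquad\text{for }r\le r_0.\tag{2.11}$$
In particular, $\mu$ vanishes on $\mathcal H^{n-1}$-null sets. At every point $x$ where $u$ has an approximate limit, the first estimate in (2.3) gives
$$\lim_{r\to0}\ \limsup_j\ \sup_{B_r(x)}\operatorname{dist}(u_j,\tilde u(x))=0.\tag{2.12}$$

## 3 Proof of Theorem 1.1

Here we take Theorem 1.3 for granted, so that
$$\tau(\Lambda):=\sup_j\int_{M\cap\{e_j>\Lambda\}}e_j\to0\qquad\text{as }\Lambda\to\infty .$$

*Step 1. We derive a differential inequality for the part of the energy where the gradient is large.*

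Fix $\Lambda\ge1$ and a smooth nondecreasing function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Set
$$\omega(t):=(\Lambda/t)^{1/2}\chi(t/\Lambda),\qquad w(t):=\int_0^t\frac{\omega(s)}s\,ds .$$
Then $0\le\omega\le1$ and $\omega'+\omega/(2t)\ge0$. Also $0\le w\le2$, $w=0$ on $[0,\Lambda]$, and $w\ge c$ on $[3\Lambda,\infty)$ for an absolute constant $c>0$.

For a $p$-harmonic map, (2.5) gives $\operatorname{div}(\omega(e)V)\ge-Ke^p$. The equation also implies $\operatorname{div}(e^pz^*z)=e^{p-1}\nabla e$ on $\{e>0\}$. Hence
$$\omega(e)V=\operatorname{div}\big(\beta(e)I-(2-p)\,w(e)\,e^pz^*z\big),\qquad\beta(t):=\int_0^t\big(\omega+(2-p)w\big)s^{p-1}\,ds .$$
The tensor in parentheses is smooth, since it vanishes on $\{e<\Lambda\}$. As $(wt^p)'=(\omega+pw)t^{p-1}$, it differs from $w(e)e^pP$ by at most $C(p-1)e^p$. Integrating by parts twice and using (2.8), we obtain
$$\liminf_j\int w(e_j)\,e_j\,\langle P_j,\nabla^2\varphi\rangle\ge-K\int\varphi\,d\mu\tag{3.1}$$
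for every nonnegative $\varphi\in C^{1,1}(M)$.

*Step 2. We prove that $r^{1-n}\mu(B_r(x))\to0$ as $r\to0$, uniformly in $x$.*

Let $0<r<R\le r_0$ and $s:=\operatorname{dist}(\cdot,x)$. Set
$$h(t):=\big(\max\{t,r\}^{1-n}-R^{1-n}\big)_+,\qquad\varphi:=\int_s^\infty t\,h(t)\,dt .$$
Then $\nabla^2\varphi=-h(s)\nabla^2(s^2/2)-s\,h'(s)\,ds\otimes ds$. We have $h'\le0$, $0\le P_j\le I$, $\operatorname{tr}P_j=n-1$, and $\nabla^2(s^2/2)=I+O(s^2)$. Therefore,
$$\langle P_j,\nabla^2\varphi\rangle\le(n-1)\big(R^{1-n}1_{B_R(x)}-r^{1-n}1_{B_r(x)}\big)+Cs^2h(s).$$
By (2.11), $\int(\varphi+s^2h(s))\,d\mu\le CR^2$. Thus (3.1) yields
$$\limsup_j\ r^{1-n}\int_{B_r(x)}w(e_j)\,e_j\le2R^{1-n}\tau(\Lambda)+CR^2 .$$
Since $t\le3\Lambda+c^{-1}w(t)t$, we deduce that
$$r^{1-n}\mu(B_r(x))\le C\big(\Lambda r+R^{1-n}\tau(\Lambda)+R^2\big),$$
with $C$ independent of $x$, $r$, $R$, and $\Lambda$. We now let $r\to0$, $\Lambda\to\infty$, and $R\to0$, in this order.

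*Step 3. We conclude.*

By Step 2 and (2.3), $\lim_{r\to0}\limsup_j\operatorname{diam}u_j(B_r(x))=0$ for every $x$. As each $u_j$ is continuous, the sequence is equicontinuous. Hence it converges uniformly on $M$, and its limit $u$ is continuous and homotopic to $u_0$. By Theorem 1.3 and the Dunford–Pettis theorem, $u\in W^{1,1}$ and $u_j\rightharpoonup u$ weakly in $W^{1,1}$. Finally, $\mathbf m\le E_1(u)\le\liminf_jE_1(u_j)=\mathbf m$. ∎

## 4 Proof of Theorem 1.3

It suffices to show that every subsequence has a further subsequence along which $\{e_j\}$ is equi-integrable. We may therefore work in the setting of Subsection 2.4. Condition (H) is used only in Subsections 4.3 and 4.4.

### 4.1 Properties of the Concentration Measure

We may assume that $t_\Lambda:=\lim_j\int_{M\cap\{e_j>\Lambda\}}e_j$ exists for all $\Lambda\in\mathbb N$. Let $t_\infty:=\inf_\Lambda t_\Lambda$. Choose $L_j\to\infty$ so slowly that $\int_{M\cap\{e_j>L_j^2\}}e_j\to t_\infty$. Then
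$$\int_{M\cap\{\Lambda<e_j\le L_j^2\}}e_j\to t_\Lambda-t_\infty,$$
so the functions $e_j1_{\{e_j\le L_j^2\}}$ are equi-integrable.

Let $\psi_j$ equal $0$ where $e_j\le L_j$, equal $1$ where $e_j\ge L_j^2$, and be affine in $\log e_j$ in between. Define $\lambda\le\mu$ by
$$\psi_je_j\,d\mathrm{vol}\overset{*}{\rightharpoonup}\lambda .$$
Since $(1-\psi_j)e_j$ is equi-integrable, Theorem 1.3 follows once we prove that $\lambda=0$.

For $b\in C^\infty(\widetilde N)$, consider the 1-forms $\vartheta_j^b:=\psi_j\,d(b\circ u_j)$ on $\widehat M$. By a diagonal argument, we may assume that they converge locally weakly-$*$ to a form $\vartheta^b$ with measure coefficients, for every $b$. We also set $\kappa_j:=1-|z_j^*z_j|^2\in[0,1]$. This quantity vanishes exactly where $du_j$ has rank one.

**Lemma 4.1.** *(a) We have $d\vartheta^b_j\to0$ in $L^1_{\rm loc}$, so $\vartheta^b$ is closed. Moreover, $D(b\circ u)-\vartheta^b$ is absolutely continuous with respect to the volume.*

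*(b)* $\int_M\psi_je_j\kappa_j\to0$.

*Proof.* By (2.6) and the Cauchy–Schwarz inequality, $\int_{M\cap\{e_j>1\}}e_j|\nabla z_j|\le C$. By (2.4), on compact sets we have
$$|d\vartheta^b_j|=|d\psi_j\wedge d(b\circ u_j)|\le\frac C{\log L_j}\,e_j|\nabla z_j|\,1_{\{e_j>1\}} .$$
This gives the first claim in (a). The second holds because $(1-\psi_j)\,d(b\circ u_j)$ is locally equi-integrable.

If $t$ is the largest eigenvalue of $z_j^*z_j$, then $\kappa_j\le1-t^2\le2(1-t)$. Hence $P_j\ge\frac12\kappa_jI$, and (2.4) gives $\kappa_j|\nabla e_j|\le2e_j|\nabla z_j|$. It follows that $(e_j-1)_+\kappa_j$ is bounded in $W^{1,1}(M)$, and so in $L^{n/(n-1)}(M)$. As the volume of $\{\psi_j>0\}$ in $M$ tends to zero, (b) follows. ∎

### 4.2 Auxiliary Lemmas

The results of this subsection are local. We work in a coordinate ball $U\subset\mathbb R^n$, on which the metric is denoted by $g_y$, and we fix an open set $U'\Subset U$. Unit vectors and orthogonality refer to the Euclidean metric unless $g$ is mentioned.

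At each point $y$ with $e_j(y)>0$, the map $\xi\mapsto|z_j(y)\xi|$ is a seminorm on $\mathbb R^n$. Its square is a quadratic form with trace one with respect to $g_y$. Let $\{\pi_y\}$ be the Young measure generated by these seminorms; that is,
$$\int F\big(y,|z_j(y)\,\cdot\,|\big)\,e_j\to\iint F(y,S)\,d\pi_y(S)\,d\mu(y)$$
for every continuous $F$ with compact support in $y$.

**Lemma 4.2.** *For $\mu$-a.e. $y$, the measure $\pi_y$ is a Dirac mass at some seminorm $S_y$. For small $\sigma$, the function*
$$W_\sigma(x):=\sup_{|\xi|=1}\ \min_{c\in\mathbb R}\int\rho_\sigma(x-y)\,\big(S_y(\xi)-c\big)^2\,d\mu(y)$$
*satisfies $\int_{U'}W_\sigma\,dx\le C\sigma^2$.*

*Proof.* Let $\zeta\in C_c^\infty(U)$ equal $1$ near $\overline{U'}$. For $|h|\le\sigma$, set $u_j^h(x):=u_j(x-\zeta(x)h)$ in $U$ and $u_j^h:=u_j$ elsewhere on $M$. A change of variables gives
$$\int_U|du^h_j|=\int_U|du_j(y)\circ L(y,h)|\,d\mathrm{vol}(y),$$
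where the matrix $L$ is smooth and $L(y,0)=I$. The second derivatives of the integrand with respect to $h$ are bounded by $Ce_j$. As $\rho_\sigma$ is even, the linear term averages to zero, and so
$$\int E_1(u_j^h)\,\rho_\sigma(h)\,dh\le E_1(u_j)+C\sigma^2.\tag{4.1}$$

For $x\in U$, let $v_j(x)\in\widetilde N$ be the barycenter of the points $u_j^h(x)$ with respect to $\rho_\sigma(h)\,dh$, and set $v_j:=u_j$ elsewhere. In a Hadamard manifold, the distance between the barycenters of two random points is at most their expected distance [14, Thm. 6.3]. Therefore $v_j$ is a Lipschitz map homotopic to $u_j$, and
$$|dv_j(\xi)|\le\int|du^h_j(\xi)|\,\rho_\sigma(h)\,dh\qquad\text{a.e., for all }\xi.\tag{4.2}$$
By Minkowski's inequality, $\mathcal D_j:=\int|du_j^h|\,\rho_\sigma(h)\,dh-|dv_j|$ is nonnegative. From $E_1(v_j)\ge\mathbf m$, (2.8), and (4.1), we get
$$\limsup_j\int_M\mathcal D_j\le C\sigma^2.\tag{4.3}$$

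Let $x\in U'$ be a point of differentiability of $v_j$, and let $\xi_1,\dots,\xi_n$ be any $g_x$-orthonormal basis. Consider the measure $dm_j(y):=\rho_\sigma(x-y)e_j(y)\,dy$ and the vector $s(y):=(|z_j(y)\xi_i|)_{i=1}^n$. On the support of $m_j$ we have $|s|=1+O(\sigma)$. If $\bar s$ is the direction of $\int s\,dm_j$, then (4.2) gives
$$\mathcal D_j(x)\ge\int|s|\,dm_j-\Big|\int s\,dm_j\Big|=\frac12\int|s|\,\Big|\frac s{|s|}-\bar s\Big|^2dm_j .$$
Since the direction of $\xi_1$ is arbitrary, for every unit vector $\xi$ we obtain
$$\min_c\int\big(|z_j\xi|-c\big)^2dm_j\le C\,\mathcal D_j(x)+C\sigma^2(\rho_\sigma*e_j)(x).$$
Letting $j\to\infty$ and using Fatou's lemma and (4.3), we arrive at
$$\int_{U'}\sup_{|\xi|=1}\min_c\iint\rho_\sigma(x-y)\big(S(\xi)-c\big)^2d\pi_y(S)\,d\mu(y)\,dx\le C\sigma^2 .$$
For fixed $\xi$, the inner integral with respect to $\pi_y$ is at least the variance of $S(\xi)$ under $\pi_y$. Letting $\sigma\to0$ shows that this variance vanishes $\mu$-a.e. Both assertions follow. ∎

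Let $Z$ be the set of points $y$ at which $S_y$ has rank one. For $y\in Z$, we write $S_y(\xi)=c_y|\nu_y\cdot\xi|$ with $|\nu_y|=1$ and $C^{-1}\le c_y\le C$. By Lemmas 4.1(b) and 4.2, the measure $\lambda$ is concentrated on $Z$. Define
$$\Theta(y,y'):=\sup\{S_{y'}(\xi):|\xi|=1,\ \xi\perp\nu_y\}\quad\text{if }y\in Z,$$
and $\Theta(y,y'):=0$ otherwise. We also set $k_\sigma:=\rho_\sigma*\rho_\sigma$.

**Lemma 4.3.** *For every compact set $Q\subset U'$ and all small $\sigma$,*
$$\int_Q\int k_\sigma(y-y')\,\Theta(y,y')^2\,d\mu(y')\,d\mu(y)\le C\sigma .$$

*Proof.* Fix $x\in U'$, and set $m:=\rho_\sigma(x-\cdot)\,\mu$ and $W:=W_\sigma(x)$. By (2.11), the total mass of $m$ satisfies $|m|\le C/\sigma$. We claim that
$$\iint\Theta^2\,dm\,dm\le C|m|\,W.\tag{4.4}$$
Integrating (4.4) over $x\in U'$ and using Lemma 4.2 then completes the proof.

We may assume that $m(Z)>0$. For each unit vector $\xi$, the definition of $W$ gives
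$$\iint|S_y(\xi)-S_{y'}(\xi)|^2\,dm\,dm\le2|m|\,W.\tag{4.5}$$
By polarization, the mean $G$ of the quadratic forms $S_y^2$ satisfies $\int\|S_y^2-G\|^2\,dm\le CW$. Choose $y_0\in Z$ at which $\|S_{y_0}^2-G\|^2$ does not exceed its average over $Z$. For $y\in Z$, we have $|\nu_y\wedge\nu_{y_0}|\le C\|S_y^2-S_{y_0}^2\|$. Hence
$$\int_Z|\nu_y\wedge\nu_{y_0}|^2\,dm(y)\le CW.\tag{4.6}$$

Let $\xi_1,\dots,\xi_{n-1}$ be an orthonormal basis of $\nu_{y_0}^\perp$. For $y\in Z$, we have $S_y(\xi_i)\le C|\nu_y\wedge\nu_{y_0}|$. Also, every unit vector $\xi\perp\nu_y$ satisfies $|\xi\cdot\nu_{y_0}|\le|\nu_y\wedge\nu_{y_0}|$. Therefore,
$$\Theta(y,y')\le C|\nu_y\wedge\nu_{y_0}|+\sum_i|S_{y'}(\xi_i)-S_y(\xi_i)| .$$
Together with (4.5) and (4.6), this proves (4.4). ∎

We say that a 1-form $\vartheta$ with measure coefficients is *adapted* if, locally, $\vartheta=B\mu$ with
$$|B_y\cdot\xi|\le C\,1_Z(y)\,S_y(\xi)\qquad\text{for all }\xi .$$
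The forms $\vartheta^b$ are adapted, because $|\vartheta_j^b(\xi)|\le C\psi_je_j|z_j\xi|$ and $\lambda\le1_Z\,\mu$.

**Lemma 4.4.** *Let $\vartheta$ be closed and adapted, let $\alpha\in C^\infty(\widetilde N)$, and set $a:=\alpha\circ u$. Then $a^*\vartheta$ is closed and adapted.*

*Proof.* Only closedness needs proof. Since $|d(\alpha\circ u_j)(\xi)|\le Ce_j|z_j\xi|$, we can write $Da=A\mu$ with $|A_y\cdot\xi|\le CS_y(\xi)$. The functions $a*k_\sigma$ are locally bounded and converge $\mu$-a.e. to $a^*$. Moreover, $d\big((a*k_\sigma)\vartheta\big)=(Da*k_\sigma)\wedge\vartheta$. It therefore suffices to prove that, for $\varphi\in C_c^\infty(U')$,
$$I_\sigma:=\iint k_\sigma(y-y')\,\varphi(y)\,A_{y'}\wedge B_y\,d\mu(y')\,d\mu(y)\to0 .$$

Set $F:=(A,B,\varphi,1_Z)$, and write $\delta F:=F(y)-F(y')$. We claim that
$$\big|\varphi(y)A_{y'}\wedge B_y+\varphi(y')A_y\wedge B_{y'}\big|\le C\big(\Theta(y,y')+\Theta(y',y)\big)\,|\delta F|.\tag{4.7}$$
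We always have $|A_{y'}\wedge B_y|\le C\,\Theta(y,y')$. Indeed, either $B_y=0$, or $y\in Z$ and $B_y$ is parallel to $\nu_y$. This proves (4.7) unless both points lie in $Z$, because $|\delta F|\ge1$ when exactly one of them does.

If both points lie in $Z$, then $A_y\wedge B_y=A_{y'}\wedge B_{y'}=0$, so that
$$A_{y'}\wedge B_y+A_y\wedge B_{y'}=-\delta A\wedge\delta B .$$
The components of $\delta A$ and $\delta B$ orthogonal to $\nu_y$ are bounded by $C\,\Theta(y,y')$. Hence $|\delta A\wedge\delta B|\le C\,\Theta(y,y')\,|\delta F|$. Replacing $\varphi(y')$ by $\varphi(y)$ produces an error of at most $C\,\Theta(y',y)\,|\delta\varphi|$. Thus (4.7) holds in all cases.

Let $Q\subset U'$ be a compact neighborhood of the support of $\varphi$. We symmetrize $I_\sigma$ in $y$ and $y'$, and apply (4.7), the Cauchy–Schwarz inequality, and Lemma 4.3. This gives
$$|I_\sigma|^2\le C\sigma\int_Q\int_Qk_\sigma(y-y')\,|\delta F|^2\,d\mu\,d\mu .$$
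By (2.11), $\sigma\,(k_\sigma*\mu)\le C$. So the right-hand side is a nonnegative quadratic form in $F$ that is bounded on $L^2(Q;\mu)$, uniformly in $\sigma$. It tends to zero when $F$ is continuous. By density, it tends to zero for every $F\in L^2(Q;\mu)$. ∎

### 4.3 On the Jump Set

**Lemma 4.5.** $\mathcal H^{n-1}(J_u)=0$.

*Proof.* Suppose not. Then there are disjoint closed balls $D_1,D_2\subset\widetilde N$ such that $\mathcal H^{n-1}(J')>0$, where $J'$ is the set of jump points having one trace in the interior of each ball. We orient $J'$ by the normal $\nu$ pointing to the side of $D_2$.

*Step 1. We construct a bounded set enclosed by jumps.*

Choose smooth functions $\alpha_i\ge0$ on $\widetilde N$ that are positive exactly in the interior of $D_i$. Choose a smooth function $b$ that equals $0$ on $D_1$ and $1$ on $D_2$. Applying Lemma 4.4 twice, we see that
$$\vartheta:=(\alpha_1\circ u)^*(\alpha_2\circ u)^*\,\vartheta^b$$
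is closed. Up to a $\mu$-null set, the scalar factor is positive exactly on $J'$. By Lemma 4.1(a), on $J'$ we have $\vartheta^b=D(b\circ u)=\nu\,\mathcal H^{n-1}$. Thus $\vartheta$ is a positive multiple of $\nu\,\mathcal H^{n-1}\llcorner J'$, and it has compact support by (2.10).

By (H), $\vartheta=D\phi$ for a nonzero, compactly supported $\phi\in BV(\widehat M)$. By the coarea formula, there is $t\ne0$ such that $\{\phi>t\}$ has finite, positive perimeter, and its reduced boundary lies in $J'$, up to a null set, with inner normal $\nu$. Let $E$ be this set if $t>0$ and its complement if $t<0$. Then $E$ is relatively compact. After exchanging $D_1$ and $D_2$ if necessary, on $\partial^*E$ the outer trace of $u$ lies in $D_1$ and the inner trace lies in $D_2$.

*Step 2. We obtain a contradiction.*

Let $D_1$ have center $q$ and radius $k$. Let $\gamma$ be smooth and nondecreasing, equal to zero on $[0,k]$, and positive on $(k,\infty)$. Set
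$$\ell:=\operatorname{dist}(u,q),\qquad f:=\int_0^\ell\gamma(s)\,ds,\qquad F:=\ell\,\gamma(\ell).$$
We pass to the limit in (2.2), using (2.8), (2.9), and the lower semicontinuity of the variation. This gives
$$\int\eta\,d|Df|\le\int F\,|\nabla\eta|\tag{4.8}$$
for all nonnegative, compactly supported Lipschitz functions $\eta$.

Let $\chi_\sigma$ be the regularization of $1_E$, and take $\eta=\eta_\sigma:=\min\{1,4\chi_\sigma\}$. By (2.1),
$$\int F|\nabla\eta_\sigma|\le C\int_{\partial^*E}\bigg(\sigma^{-n}\int_{B_{C\sigma}(y)}F\,1_{\{\chi_\sigma<1/4\}}\bigg)d\mathcal H^{n-1}(y)+o(1).$$
We blow up at scale $\sigma$ around $\mathcal H^{n-1}$-a.e. $y\in\partial^*E$. The functions $\chi_\sigma$ converge locally uniformly to a function that is at least $1/2$ on the inner half-space. On the outer half-space, $F$ converges to zero in measure. By dominated convergence, the right-hand side above tends to zero.

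On the other hand, $\eta_\sigma\to1$ on $\partial^*E$. Hence (4.8) and Fatou's lemma give $|Df|(\partial^*E)=0$. This is impossible, because the outer trace of $f$ on $\partial^*E$ is zero and its inner trace is positive. ∎

### 4.4 On the Remaining Concentration

We now prove that $\lambda=0$, which completes the proof of Theorem 1.3. By Lemma 4.5, the approximate limit $\tilde u$ exists $\mu$-a.e. Assume that $\lambda\ne0$, and let $q\in\widetilde N$ belong to the support of the image of $\lambda$ under $\tilde u$.

*Step 1. We localize in the target.*

Let $v_1,\dots,v_m$ be an orthonormal basis of $T_q\widetilde N$. The functions
$$b_i^\pm:=\tfrac12\operatorname{dist}\big(\cdot,\exp_q(\mp v_i)\big)^2$$
are smooth and convex, and $\nabla b_i^\pm(q)=\pm v_i$. Choose a closed ball $D$ centered at $q$ on which, for all $i$ and all tangent vectors $v$,
$$|\nabla b_i^+|\le2,\qquad|\nabla b_i^++\nabla b_i^-|\le\frac1{8m},\qquad\sum_{i=1}^m\langle\nabla b_i^+,v\rangle^2\ge\frac12|v|^2.\tag{4.9}$$
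Let $\alpha\ge0$ be smooth, supported in the interior of $D$, and positive at $q$. Set $a:=\alpha(\tilde u)$, so that $\int a\,d\lambda>0$.

Let $O$ be the open set of points having a neighborhood that $u_j$ maps into $D$ for all large $j$. It is relatively compact by (2.10). By (2.12), it contains every point at which $\tilde u$ exists and $a>0$. Hence, given $\varepsilon>0$, there is a nonnegative $\chi\in C_c^\infty(O)$ with
$$\int|\chi-a|\,d\mu\le\varepsilon .$$
For large $j$, the map $u_j$ sends the support of $\chi$ into $D$. In what follows, $C$ is independent of $\varepsilon$.

*Step 2. Fix $i$ and write $b:=b_i^+$. We construct Lipschitz functions $\phi_j$, supported in a compact set independent of $j$ and $\varepsilon$, such that*
$$\limsup_j\int e_j^{p_j-1}\,\big|\chi\vartheta_j^b-d\phi_j\big|\le C\varepsilon.\tag{4.10}$$

By Lemma 4.4 and (H), $a\vartheta^b=D\phi$ for some compactly supported $\phi\in BV(\widehat M)$. By Lemma 4.1(a), both $\chi\vartheta_j^b$ and $d(\chi\vartheta^b_j)$ are bounded in $L^1$.

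Embed a neighborhood of $\overline O$ isometrically in a closed manifold, and apply the Hodge decomposition there to $\chi\vartheta_j^b$. The primitives of the exact parts, normalized to have mean zero, and the coexact and harmonic parts are relatively compact in $L^s$ for $1<s<n/(n-1)$. Multiplying by a fixed cut-off function equal to $1$ on $O$, we obtain, along a subsequence,
$$\chi\vartheta^b_j=df_j+\beta_j,\qquad f_j\to f\ \text{ and }\ \beta_j\to\beta\ \text{ in }L^s .$$
Here the $f_j$ are Lipschitz, and all supports lie in a fixed compact subset of $\widehat M$.

In the limit, $\beta-D(\phi-f)=(\chi-a)\vartheta^b$, and this measure has total variation at most $C\varepsilon$. Since $\beta\in L^1$, (2.1) shows that a suitable regularization $f'$ of $\phi-f$ satisfies $\|\beta-df'\|_{L^1}\le C\varepsilon$. Setting $\phi_j:=f_j+f'$, we deduce (4.10) from (2.9).

*Step 3. We use the convexity of the target.*

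Let $X_j^\pm:=e_j^{p_j-2}\nabla(b_i^\pm\circ u_j)$, and define
$$Y_j:=X_j^+\ \text{ on }\{\phi_j>0\},\qquad Y_j:=-X_j^-\ \text{ on }\{\phi_j\le0\}.$$
We apply Lemma 2.2(a) to $X_j^+$ with $\eta=\max\{\phi_j,0\}$, and to $X_j^-$ with $\eta=\max\{-\phi_j,0\}$. Adding the two inequalities gives $\int d\phi_j(Y_j)\le0$. Since $|Y_j|\le Ce_j^{p_j-1}$ on compact sets, (4.10) implies
$$\limsup_j\int\chi\,\vartheta_j^b(Y_j)\le C\varepsilon .$$
By (4.9), on the support of $\chi$ and for large $j$,
$$\vartheta_j^b(Y_j)\ge\psi_j\,e_j^{p_j}\Big(|z_j^*\nabla b_i^+|^2-\frac1{4m}\Big),\qquad\sum_{i=1}^m|z_j^*\nabla b_i^+|^2\ge\frac12 .$$
Summing over $i$ and using (2.8), we get $\frac14\int\chi\,d\lambda\le C\varepsilon$. Letting $\varepsilon\to0$ yields $\int a\,d\lambda=0$, a contradiction. Hence $\lambda=0$. ∎

## 5 Proof of Proposition 1.2

Choose a reference metric $g_0$ for which a neighborhood of $\Sigma$ is a product $T=\Sigma\times[-L,L]$. We take $L$ large in terms of the Poincaré constant of $\Sigma$, and we may assume that $\Gamma$ meets $T$ in a single segment $\{x\}\times[-L,L]$. Let $U$ be a thin tubular neighborhood of $\Gamma$ that is a product inside $T$. For a metric $f^{2/(n-1)}g_0$ with $f>0$, we have
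$$E_1(v)=\int_Mf\,|dv| ,$$
where, from now on, norms and volumes refer to $g_0$.

The map $u_0$ is null-homotopic on the set $W:=(T\cup\overline U)\setminus(\Sigma\times(-\frac12,\frac12))$, which is homotopy equivalent to two copies of $\Sigma$ joined by an arc. Hence there is a smooth map $v_0$, homotopic to $u_0$, that is constant on an open neighborhood $W'$ of $W$.

Given $0<\varepsilon<1$, choose a smooth $f>0$ with $f\le2\varepsilon$ outside $W'$ and $f\ge1$ on $U\setminus T$. On $T$, we require that $f$ depend only on $t$ and satisfy
$$f(0)=\varepsilon,\qquad f(\pm L)=1,\qquad f>\varepsilon\ \text{ for }t\neq0,$$
$$f>1\ \text{ for }1\le|t|<L,\qquad f\ge3\ \text{ for }2\le|t|\le L-1 .$$
Then $\mathbf m\le E_1(v_0)\le C\varepsilon$.

*Step 1. Every minimizer is constant on $T$.*

Let $v$ be a smooth map homotopic to $u_0$, and lift it to $\widetilde N$ on $T$. Set $T^\pm:=\Sigma\times\pm[2,L-1]$. Since $L$ is large, Poincaré's inequality on a suitable slice gives $t^\pm\in\pm[2,L-1]$ and $c^\pm\in\widetilde N$ such that
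$$\int_\Sigma\operatorname{dist}\big(v(\cdot,t^\pm),c^\pm\big)\le\frac12\int_{T^\pm}|dv| .$$
Replace $v$ by $c^\pm$ on the two halves of $T$, and interpolate along geodesics in thin layers near $t=0$ and $t=\pm L$. This preserves the homotopy class. As the layers shrink, we obtain
$$\mathbf m\le\int_{M\setminus T}f|dv|+\sum_\pm\int_\Sigma\operatorname{dist}\big(v(\cdot,\pm L),c^\pm\big)+\varepsilon\,\mathrm{vol}(\Sigma)\operatorname{dist}(c^+,c^-).$$
By the triangle inequality along the lines $\{x\}\times[-L,L]$, it follows that
$$\mathbf m\le\int_{M\setminus T}f|dv|+\int_Tf_0|dv|,$$
where $f_0=\varepsilon$ for $|t|<2$, $f_0=2$ for $2\le|t|\le L-1$, and $f_0=1$ for $L-1<|t|\le L$. By approximation, this inequality holds for every competitor in (1.1). Since $f_0<f$ a.e. in $T$, a minimizer has $dv=0$ in $T$.

*Step 2. We conclude.*

Almost all of $U$ is foliated by loops homotopic to $\Gamma$ or to its square. As $\pi_1(N)$ is torsion-free, the images of these loops under $v$ are not contractible. Their lengths are therefore at least twice the injectivity radius of $N$. By Step 1 and Fubini's theorem, a minimizer would satisfy
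$$\mathbf m\ge\int_{U\setminus T}|dv|=\int_U|dv|\ge c,$$
with $c>0$ independent of $\varepsilon$. For small $\varepsilon$, this contradicts $\mathbf m\le C\varepsilon$. ∎
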